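\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\LL}{\mathbf{\Lambda}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathsf{P}}
\newcommand{\bQ}{\mathsf{Q}}
\newcommand{\cc}{\mathfrak{s}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
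\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{The $K$-theory of towers of $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumjian, Pask and Sims express the $K$-theory of the $(k+1)$-graph built
from a tower of coverings of $k$-graphs as a direct limit. For $k \ge 2$
the connecting maps in this limit depend on the factorisation rules
between consecutive levels. We prove that the limit does not. For every
$k$, and for any tower of $k$-graphs, whether or not it comes from
coverings, the $K$-groups and the classes of the vertex projections are
determined by the levels and the numbers of edges joining them.

In particular, the permutation cocycles in a tower of coverings can be
discarded, and the multiplicities contribute only a tensor factor
contained in $\QQ$. We deduce a formula in terms of matrices for the
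$K$-theory of every tower of coverings of $2$-graphs with no sources, and
an isomorphism theorem for towers whose algebras are Kirchberg algebras.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-graph $\Lambda$ is specified by two pieces of data. The first is its
skeleton, a directed graph whose edges come in $k$ colours. The second is
a list of factorisation rules, which match each two-coloured path with one
in which the colours occur in the opposite order. Both enter the
definition of the algebra $C^*(\Lambda)$ of \cite{KP}. When $k \le 2$, the
$K$-groups of $C^*(\Lambda)$ can be read from the skeleton \cite{RSz,E}.
For general $k$, Evans \cite{E} obtained a spectral sequence which starts
from homology groups $H_j(\Lambda)$ determined by the skeleton. It leaves
differentials and extension problems to be resolved, and explicit
computations remain difficult (see the discussion in \cite{F}).

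One source of computable examples is the construction of Kumjian, Pask and
Sims \cite{KPS}. It begins with $k$-graphs $\Lambda_n$, finite coverings
$p_n : \Lambda_{n+1} \to \Lambda_n$, multiplicities $m_n$ and cocycles
$\cc_n : \Lambda_{n+1} \to S_{m_n}$. It produces a $(k+1)$-graph $\LL$ in
which each vertex $w$ of $\Lambda_{n+1}$ is joined to $p_n(w)$ by $m_n$
edges of a new colour. The cocycles prescribe the factorisation rules for
these edges. The main theorem of that paper, \cite[Theorem~3.8]{KPS},
realises a full corner of $C^*(\LL)$ as a direct limit and gives
\begin{equation}\label{eq:KPS}
K_*(C^*(\LL)) \cong
\varinjlim\big(K_*(C^*(\Lambda_n)), (\iota_{p_n,\cc_n})_*\big).
\end{equation}
The construction has since been described in terms of coactions
\cite{PQS}, extended from coverings to $k$-morphs \cite{KPS2}, and twisted
by $2$-cocycles \cite{PSS}.

To use~\eqref{eq:KPS} one needs the connecting maps. For $k=1$ they are
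computed in \cite[Theorem~5.1]{KPS}. For $k \ge 2$, \cite[Theorem~5.5]{KPS}
computes the induced maps of spectral sequences, and so determines the
connecting maps only on the quotients of a filtration. This ambiguity is
real: we exhibit a $2$-graph for which a change of cocycle changes the
connecting map, even up to automorphisms of its domain and codomain. Nor
can one ignore the ambiguity on formal grounds, because a direct limit of
split extensions need not split.

We prove that the ambiguity nevertheless disappears in the limit, in every
rank and at every prime. The result holds for any row-finite, locally
convex $(k+1)$-graph arranged in levels $\Lambda_1, \Lambda_2, \dots$, with
every vertex receiving edges of the last colour from the next level. We
call such a graph a tower. Our main result, Theorem~\ref{thm:main}, says
that \emph{the $K$-theory of a tower, together with the classes of its
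vertex projections, depends only on the levels and on the maps
$H_*(\Lambda_n) \to H_*(\Lambda_{n+1})$ given by the incidence matrices of
the edges between them}. So every factorisation rule involving the last
colour may be changed without changing the $K$-theory. For towers of
coverings, \eqref{eq:KPS} becomes
\begin{equation}\label{eq:new}
K_*(C^*(\LL)) \cong \ZZ\big[\tfrac{1}{\mm}\big] \otimes
\varinjlim\big(K_*(C^*(\Lambda_n)), (\iota_{p_n})_*\big),
\end{equation}
where $\ZZ[\frac{1}{\mm}] = \bigcup_n (m_1 \cdots m_n)^{-1}\ZZ$ and no
cocycle appears on the right.

Section~\ref{sec:towers} introduces towers, and Section~\ref{sec:algebras}
describes their $C^*$-algebras by the methods of \cite{KPS,KPS2}. In
Section~\ref{sec:K} we prove the main theorem in two steps.

The first step shows that two choices of connecting map differ by a
homomorphism killed by an integer depending only on $k$
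(Proposition~\ref{prp:chern}). A rational Chern character, such as that of
Proietti and Yamashita \cite{PY}, does not provide such a bound, and our
argument depends on its uniformity. To obtain it we use a spectrum built
from partial permutation matrices. This is the spectrum that Li \cite{Li}
associates to an ample groupoid, in the special case of an AF groupoid.
That Chern characters have bounded denominators in a bounded range of
dimensions is an idea of Adams \cite{A}. The second step is a comparison
theorem for direct limits of abelian groups
(Proposition~\ref{prp:limits}). Its proof adapts the Kaplansky--Mackey
proof of Ulm's theorem \cite{KM}.

Section~\ref{sec:examples} contains the applications. We
prove~\eqref{eq:new}, give the $K$-theory of towers of coverings of
$2$-graphs in terms of matrices, and show that in the Kirchberg case the
algebra itself is independent of the cocycles. We finish with the
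$2$-graph mentioned above.

\section{Towers of $k$-graphs}\label{sec:towers}

We follow the conventions of \cite{KP,RSY}; numbered references to
\cite{KPS} are to the arXiv version. Thus a $k$-graph is a countable
category $\Lambda$ with a degree functor $d : \Lambda \to \NN^k$ having
unique factorisations. For $q \in \NN^k$, the set $\Lambda^{\le q}$
consists of the paths $\lambda$ with $d(\lambda) \le q$ such that
$s(\lambda)\Lambda^{e_i} = \emptyset$ whenever $d(\lambda) + e_i \le q$.

If $\Lambda$ is row-finite and locally convex, then $C^*(\Lambda)$ is
universal for partial isometries $s_\lambda$ such that the $s_v$,
$v \in \Lambda^0$, are mutually orthogonal projections,
$s_\lambda s_\mu = s_{\lambda\mu}$ for composable paths,
$s_\lambda^* s_\lambda = s_{s(\lambda)}$, and
\begin{equation}\label{eq:CK}
s_v = \sum_{\lambda \in v\Lambda^{\le q}} s_\lambda s_\lambda^*
\qquad (v \in \Lambda^0,\ q \in \NN^k).
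\end{equation}
We write $\gamma$ for the gauge action of $\TT^k$. In a $(k+1)$-graph, we
call a path \emph{vertical} if its degree is a multiple of $e_{k+1}$, and
\emph{horizontal} if the last coordinate of its degree is zero.

\begin{dfn}\label{dfn:tower}
A \emph{tower of $k$-graphs} is a row-finite, locally convex $(k+1)$-graph
$\LL$ with a partition of $\LL^0$ into nonempty sets $V_1, V_2, \dots$
such that
\begin{enumerate}
\item the range and source of a horizontal edge lie in the same $V_n$;
\item a vertical edge with range in $V_n$ has source in $V_{n+1}$; and
\item every vertex is the range of a vertical edge.
\end{enumerate}
The horizontal paths with range in $V_n$ form a row-finite, locally convex
$k$-graph $\Lambda_n$, the \emph{$n^{\rm th}$ level}. We write $X_n$ for
the set of vertical edges with range in $V_n$. The \emph{incidence
matrices} of $\LL$ are given by $T_n(v,w) = |vX_nw|$ for $v \in V_n$ and
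$w \in V_{n+1}$.
\end{dfn}

\begin{examples}\label{egs:towers}
(1) Let $(\Lambda_n, \Lambda_{n+1}, p_n, m_n, \cc_n)_{n=1}^\infty$ be a
sequence of row-finite covering systems of locally convex $k$-graphs. The
$(k+1)$-graph of \cite[Corollary~2.11]{KPS} is a tower, which we denote by
$\LL(p,\cc)$. Here $X_n = \{e(w,j) : w \in \Lambda_{n+1}^0,\ 1 \le j \le
m_n\}$, and the factorisation rules are
\[
e(r(\lambda), \cc_n(\lambda)j)\,\lambda = p_n(\lambda)\,e(s(\lambda), j)
\qquad (\lambda \in \Lambda_{n+1}).
\]
The entry $T_n(v,w)$ is $m_n$ if $p_n(w) = v$, and is $0$ otherwise.

(2) The $(k+1)$-graphs obtained in \cite[Corollary~2.15]{KPS} from infinite
sequences of matrices of row-finite covering systems of locally convex
$k$-graphs are also towers. Again the incidence matrices do not involve
the cocycles.

(3) In a general tower, $X_n$ is a $\Lambda_n$--$\Lambda_{n+1}$ morph in
the sense of \cite{KPS2}, and need not come from coverings.
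\end{examples}

\section{$C^*$-algebras associated to towers}\label{sec:algebras}

We first record the form that~\eqref{eq:KPS} takes for a general tower.
The argument is that of \cite{KPS,KPS2}, and we include it in order to
have a formula for the connecting maps. We write $\theta_{x,y}$ for the
standard matrix units in an algebra of compact operators, and we identify
$K_*(A \otimes \Kk)$ with $K_*(A)$ as usual.

\begin{prop}\label{prp:limit}
Let $\LL$ be a tower. The inclusion of $\Lambda_n$ in $\LL$ embeds
$C^*(\Lambda_n)$ in $C^*(\LL)$. There are homomorphisms
$\phi_n : C^*(\Lambda_n) \to C^*(\Lambda_{n+1}) \otimes \Kk(\ell^2(X_n))$
such that
\begin{equation}\label{eq:phi}
\phi_n(s_\lambda) = \sum_{\lambda y = x\mu} s_\mu \otimes \theta_{x,y},
\end{equation}
the sum being over $x,y \in X_n$ and $\mu \in \Lambda_{n+1}$. The
embeddings induce an isomorphism
$\varinjlim(K_*(C^*(\Lambda_n)), (\phi_n)_*) \cong K_*(C^*(\LL))$.
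\end{prop}

\begin{proof}
For $v \in V_n$ we have $v\LL^{\le(q,0)} = v\Lambda_n^{\le q}$. So the
generators indexed by $\Lambda_n$ form a Cuntz--Krieger family, and the
gauge-invariant uniqueness theorem \cite[Theorem~4.1]{RSY} gives the
embedding.

Let $W_n$ be the set of vertical paths with source in $V_n$, including the
vertices in $V_n$. Elements of $W_n$ with the same range have the same
degree, so $s_\xi^* s_\eta = \delta_{\xi,\eta} s_{s(\xi)}$ for
$\xi,\eta \in W_n$. Hence
\[
J_n := \overline{\operatorname{span}}\{s_\xi a s_\eta^* :
\xi,\eta \in W_n,\ a \in C^*(\Lambda_n)\}
\]
is a $C^*$-algebra containing $C^*(\Lambda_n)$ as a full corner, and
$\rho_n(a) := \sum_{\xi,\eta} s_\xi^* a s_\eta \otimes \theta_{\xi,\eta}$
defines a homomorphism $J_n \to C^*(\Lambda_n) \otimes \Kk(\ell^2(W_n))$.
Fix $\xi_0 \in W_n$. The multiplier
$\sum_{v \in V_n} s_v \otimes \theta_{v,\xi_0}$ conjugates
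$a \mapsto a \otimes \theta_{\xi_0,\xi_0}$ to the restriction of $\rho_n$
to $C^*(\Lambda_n)$. So $(\rho_n)_*$ is the inverse of the isomorphism
$K_*(C^*(\Lambda_n)) \to K_*(J_n)$.

For $\lambda \in \Lambda_n$, Definition~\ref{dfn:tower}(3)
and~\eqref{eq:CK} give
$s_\lambda = \sum_{\lambda y = x\mu} s_x s_\mu s_y^*$. Therefore
$J_n \subset J_{n+1}$, and the restriction $\phi_n$ of $\rho_{n+1}$ to
$C^*(\Lambda_n)$ satisfies~\eqref{eq:phi}. Every path in $\LL$ is a
vertical path followed by a horizontal one, so $\bigcup_n J_n$ is dense in
$C^*(\LL)$. Continuity of $K$-theory completes the proof.
\end{proof}

For the tower $\LL(p,\cc)$, the map $(\phi_n)_*$ is the map
$(\iota_{p_n,\cc_n})_*$ of~\eqref{eq:KPS}, where
\begin{equation}\label{eq:iota}
\iota_{p_n,\cc_n}(s_\lambda) = \sum_{p_n(\mu) = \lambda}
s_\mu \otimes \pi(\cc_n(\mu))
\end{equation}
and $\pi$ is the permutation representation of $S_{m_n}$. We write
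$\iota_{p_n}$ for the corresponding map with multiplicity one.

The coefficients in~\eqref{eq:phi} are nonnegative integers. The next
definition lets us keep track of this.

\begin{dfn}\label{dfn:based}
For a finite-dimensional $C^*$-algebra $A$ with a chosen system of matrix
units, let $A^\NN$ be the set of combinations of the matrix units with
coefficients in $\NN$. A \emph{based algebra} is a $C^*$-algebra $B$ with a
subset $B^\NN$ for which there are finite-dimensional subalgebras $A_n$
with chosen matrix units such that
\[\textstyle
A_n^\NN \subset A_{n+1}^\NN, \qquad B^\NN = \bigcup_n A_n^\NN
\qquad\text{and}\qquad B = \overline{\bigcup_n A_n}.
\]
A homomorphism $\phi : B \to C$ is \emph{based} if
$\phi(B^\NN) \subset C^\NN$.
\end{dfn}

The set $B^\NN$ is closed under sums, products and adjoints. If $B$ is
based then so is $B \otimes \Kk$, using the finite sums of elements
$b \otimes \theta_{x,y}$ with $b \in B^\NN$.

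\begin{ntn}
For a row-finite, locally convex $k$-graph $\Lambda$, let
$B_\Lambda := C^*(\Lambda) \times_\gamma \TT^k$. Let $\chi_l$,
$l \in \ZZ^k$, be the minimal projections of $C^*(\TT^k)$. We regard them
as multipliers of $B_\Lambda$, and label them so that
$\chi_l s_\lambda = s_\lambda \chi_{l + d(\lambda)}$. The dual action of
$\ZZ^k$ translates the index $l$. Takai duality identifies
$K_*(B_\Lambda \times \ZZ^k)$ with $K_*(C^*(\Lambda))$, naturally for
gauge-equivariant homomorphisms, and takes $[s_v\chi_l]$ to $[s_v]$.
\end{ntn}

\begin{lem}\label{lem:based}
\begin{enumerate}
\item The finite sums of elements $s_\mu \chi_l s_\nu^*$ make $B_\Lambda$ a
based algebra, on which $\ZZ^k$ acts by based automorphisms. The classes
$[s_v\chi_l]$ generate $K_0(B_\Lambda)$.
\item For a tower $\LL$, the map $\phi_n$ induces an equivariant based
homomorphism $\hat\phi_n : B_{\Lambda_n} \to B_{\Lambda_{n+1}} \otimes
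\Kk(\ell^2(X_n))$, and
\[\textstyle
(\hat\phi_n)_*[s_v\chi_l] = \sum_w T_n(v,w)[s_w\chi_l].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $q \in \ZZ^k$. Call $(v,l)$ terminal if $l \le q$ and
$v\Lambda^{e_i} = \emptyset$ whenever $l_i < q_i$. Suppose that
$(s(\nu),l)$ and $(s(\nu'),l')$ are terminal. Then
$\chi_l s_\nu^* s_{\nu'} \chi_{l'} = 0$ unless $l - d(\nu) = l' - d(\nu')$.
In that case $\nu$ and $\nu'$ both lie in $\Lambda^{\le q - l + d(\nu)}$,
so $s_\nu^* s_{\nu'} = \delta_{\nu,\nu'}s_{s(\nu)}$. Hence the elements
$s_\mu \chi_l s_\nu^*$ with $s(\mu) = s(\nu) = v$ and $(v,l)$ terminal form
mutually orthogonal systems of matrix units, one for each pair $(v,l)$.

For any $l \le q$ and $s(\mu) = s(\nu) = v$, equation~\eqref{eq:CK} gives
\[
s_\mu \chi_l s_\nu^* = \sum_{\lambda \in v\Lambda^{\le q-l}}
s_{\mu\lambda}\chi_{l + d(\lambda)}s_{\nu\lambda}^*,
\]
which is a finite sum of these matrix units. So, taking $q$ large, we see
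that any finitely many of the spanning elements $s_\mu\chi_l s_\nu^*$ lie
in $A^\NN$ for some finite-dimensional $A$ whose matrix units are again of
this form. We may therefore choose the $A_n$ inductively. The dual action
permutes the spanning elements, and each diagonal matrix unit is
equivalent to some $s_v\chi_l$.

(2) By~\eqref{eq:phi}, $\phi_n$ is gauge-equivariant, and
$\phi_n(s_\mu)\chi_l\phi_n(s_\nu)^*$ is a finite sum of elements
$s_{\mu'}\chi_l s_{\nu'}^* \otimes \theta_{x,x'}$. Finally,
$\phi_n(s_v) = \sum_{x \in vX_n} s_{s(x)} \otimes \theta_{x,x}$.
\end{proof}

\begin{ntn}\label{ntn:homology}
We write $H_j(\Lambda)$ for the group homology
$H_j(\ZZ^k, K_0(B_\Lambda))$. By Lemma~\ref{lem:based}, the map
$H_*(\Lambda_n) \to H_*(\Lambda_{n+1})$ induced by $\hat\phi_n$ depends
only on the matrix $T_n$, and we denote it by $(T_n)_*$.

When $\Lambda$ has no sources, the assignment
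$\delta_v \mapsto [s_v\chi_0]$ identifies $H_*(\Lambda)$ with the homology
of the Koszul complex $\bigwedge^*\ZZ^k \otimes \ZZ\Lambda^0$ of the
operators $1 - M_i^t$, where the $M_i$ are the adjacency matrices of
$\Lambda$ \cite[Theorem~3.14]{E}. In this picture $(T_n)_*$ is induced by
$\delta_v \mapsto \sum_w T_n(v,w)\delta_w$.
\end{ntn}

\section{$K$-theory}\label{sec:K}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $k \ge 1$, and let $\LL$ and $\LL'$ be towers of $k$-graphs with the
same levels $\Lambda_n$. Suppose that their incidence matrices satisfy
\[
(T_n)_* = (T_n')_* : H_*(\Lambda_n) \to H_*(\Lambda_{n+1})
\qquad\text{for all $n$},
\]
as happens in particular when $T_n = T_n'$ for all $n$. Then there is a
graded isomorphism
\[
K_*(C^*(\LL)) \cong K_*(C^*(\LL'))
\]
which preserves the class of each vertex projection. Moreover, $C^*(\LL)$
and $C^*(\LL')$ are $KK$-equivalent.
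\end{thm}

The proof takes up the rest of this section. We compare the two sequences
of connecting maps in Section~\ref{sec:chern}, and the two limits in
Section~\ref{sec:limits}.

\subsection{A Chern character with bounded kernel}\label{sec:chern}

In this subsection a \emph{based system} is a based algebra with an action
of $\ZZ^k$ by based automorphisms. A morphism of based systems is an
equivariant based homomorphism, and ``natural'' refers to these morphisms.
We abbreviate $H_j(\ZZ^k, K_0(B))$ to $H_j(B)$.

\begin{prop}\label{prp:chern}
There is an integer $N \ge 1$, depending only on $k$, with the following
property. For each based system $B$ and each $i \in \{0,1\}$ there are a
natural filtration
\[
0 = F_0 \subset F_1 \subset \dots \subset F_{k+2} = K_i(B \times \ZZ^k)
\]
and a natural homomorphism
$\ch : K_i(B \times \ZZ^k) \to \bigoplus_j H_{i+2j}(B)$ such that
\begin{enumerate}
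\item $N \cdot \ker(\ch) = 0$;
\item if two morphisms $\phi,\phi'$ induce the same map on $H_*$, then
$\phi_* - \phi'_*$ maps each $F_j$ into $F_{j-1}$; and
\item a morphism which induces an isomorphism on $H_*$ induces an
isomorphism on each $F_j$.
\end{enumerate}
\end{prop}

We use three standard facts. Functors to spectra, natural maps between
them, and limits of spectra are understood in the $\infty$-category of
spectra.

\begin{enumerate}
\item[(F1)] There is a functor $\bK$ from separable $C^*$-algebras to
$KU$-module spectra whose homotopy groups are naturally the $K$-groups.
The action of $KU$ implements Bott periodicity, and $\bK$ takes semisplit
extensions to fibre sequences. For unital $A$, there is a natural map to
$\bK(A)$ from the group completion of the groupoid of finitely generated
projective $A$-modules, which gives the usual identification on $\pi_0$.
See \cite{LN,Ro}.

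\item[(F2)] Group completion is a functor from symmetric monoidal groupoids
to connective spectra which preserves finite products and filtered
colimits. By the Barratt--Priddy--Quillen theorem, it takes the groupoid of
finite sets to the sphere spectrum. See \cite{Se}.

\item[(F3)] For an action $\alpha$ of $\ZZ^k$ on a $C^*$-algebra $B$, let
$\Ind(B,\alpha)$ be the mapping torus. It consists of the continuous
$h : \RR^k \to B$ with $h(t + l) = \alpha_l(h(t))$ for $l \in \ZZ^k$.
Connes' Thom isomorphism gives
$K_i(B \times_\alpha \ZZ^k) \cong K_{i-k}(\Ind(B,\alpha))$, naturally for
equivariant homomorphisms. See \cite[Section~10]{Bl}.
\end{enumerate}

\begin{lem}\label{lem:moore}
There is a functor $\bM$ from based algebras to connective spectra such
that $H_j(\bM(B);\ZZ) = 0$ for $j \ne 0$, and such that, naturally in $B$,
\[
H_0(\bM(B);\ZZ) \cong K_0(B) \qquad\text{and}\qquad
KU \wedge \bM(B) \simeq \bK(B).
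\]
\end{lem}

\begin{proof}
Define a groupoid $\mathcal{P}(B)$ as follows. Its objects are the
projections in the algebras $M_r(B)$, $r \ge 0$, whose entries lie in
$B^\NN$. A morphism from $p$ to $p'$ is a rectangular matrix $u$ with
entries in $B^\NN$ such that $u^*u = p$ and $uu^* = p'$. Block sum makes
$\mathcal{P}(B)$ symmetric monoidal, and a based homomorphism induces a
strict symmetric monoidal functor. Let $\bM(B)$ be the group completion of
$\mathcal{P}(B)$.

A scalar matrix of norm at most $1$ with entries in $\NN$ is a partial
permutation matrix. So if $A$ is finite-dimensional with $t$ simple
summands, then $\mathcal{P}(A)$ is equivalent to the product of $t$ copies
of the groupoid of finite sets. By~(F2), $\bM(A)$ is a sum of $t$ sphere
spectra, one for each class of minimal projections. With the notation of
Definition~\ref{dfn:based}, we have
$\mathcal{P}(B) = \bigcup_n \mathcal{P}(A_n)$, so $\bM(B)$ is the colimit
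of the $\bM(A_n)$. This proves the assertions about homology.

A projection in $M_r(B)$ determines a finitely generated projective module
over the unitisation $B^+$. So (F1) gives a natural map
$\bM(B) \to \bK(B^+)$. Compare this with the corresponding map for the zero
algebra. Since $\bM(0) \simeq 0$ and $\bK(B)$ is the fibre of
$\bK(B^+) \to \bK(0^+)$, we obtain a natural map $\bM(B) \to \bK(B)$ which
sends each projection to its $K_0$-class. It extends to a natural map of
$KU$-modules $KU \wedge \bM(B) \to \bK(B)$.

For finite-dimensional $B$ this map is an isomorphism on $\pi_0$, and both
sides have $\pi_1 = 0$, so it is an equivalence by periodicity. The general
case follows because the homotopy groups of both sides are the direct
limits of those for the $A_n$.
\end{proof}

For a based system $B$, the group $\ZZ^k$ acts on $\bM(B)$. We define
\[
Y(B) := \Sigma^k\big(\bM(B)^{h\ZZ^k}\big),
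\]
the $k$-fold suspension of the homotopy fixed-point spectrum.

\begin{lem}\label{lem:Y}
The spectrum $Y(B)$ is connective, and there are natural isomorphisms
\[
H_j(Y(B);\ZZ) \cong H_j(B) \qquad\text{and}\qquad
\pi_i(KU \wedge Y(B)) \cong K_i(B \times \ZZ^k).
\]
\end{lem}

\begin{proof}
The classifying space of $\ZZ^k$ is a finite complex of dimension $k$. So
$\bM(B)^{h\ZZ^k}$ is built from finitely many copies of
$\Sigma^{-j}\bM(B)$ with $0 \le j \le k$, and $Y(B)$ is connective. For the
same reason, taking homotopy fixed points commutes with smashing with a
fixed spectrum.

By Lemma~\ref{lem:moore}, $H\ZZ \wedge \bM(B)$ is the Eilenberg--Mac~Lane
spectrum of the $\ZZ^k$-module $K_0(B)$. Hence
$H_j(Y(B);\ZZ) \cong H^{k-j}(\ZZ^k, K_0(B))$, which is $H_j(B)$ by
Poincar\'e duality.

Lemma~\ref{lem:moore} also gives
$KU \wedge Y(B) \simeq \Sigma^k(\bK(B)^{h\ZZ^k})$. By~(F3), it remains to
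identify $\bK(B)^{h\ZZ^k}$ naturally with $\bK(\Ind(B,\alpha))$.

For a single automorphism $\alpha$ of any separable $C^*$-algebra $C$, the
mapping torus is the pullback of the endpoint map
$C([0,1],C) \to C \oplus C$ along $(\id,\alpha) : C \to C \oplus C$. The
endpoint map and its pullback are semisplit surjections with the same
kernel, so $\bK$ takes this square to a pullback square. The constant
functions give an equivalence $\bK(C) \simeq \bK(C([0,1],C))$. Thus
$\bK(\Ind(C,\alpha))$ is the equaliser of the identity and $\bK(\alpha)$,
which is $\bK(C)^{h\ZZ}$. This identification is natural in $(C,\alpha)$,
so it respects any action commuting with $\alpha$. We may therefore apply
it to the $k$ generators of $\ZZ^k$ in turn.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:chern}]
Let $\bP := \tau_{\le 1}\tau_{\ge -k}KU$ be the Postnikov section of $KU$
in degrees $-k, \dots, 1$, and write $Y = Y(B)$. We first claim that
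\begin{equation}\label{eq:truncate}
K_i(B \times \ZZ^k) \cong \pi_i(\bP \wedge Y) \qquad (i = 0,1)
\end{equation}
naturally. The homology of $Y$ vanishes above degree $k$, and the homotopy
groups of $KU$ are free. By induction over Postnikov sections and passage
to the colimit, $(\tau_{\le -k-1}KU) \wedge Y$ therefore has no homotopy in
degrees $\ge 0$. Since $Y$ is connective, $(\tau_{\ge 2}KU) \wedge Y$ has
none in degrees $\le 1$. So the maps
$KU \leftarrow \tau_{\ge -k}KU \to \bP$ induce isomorphisms on
$\pi_i(\,\cdot \wedge Y)$ for $i = 0,1$, and Lemma~\ref{lem:Y}
gives~\eqref{eq:truncate}.

For $0 \le j \le k+2$, put $\bP_j := \tau_{\ge 2-j}\bP$, and let $F_j$ be
the image of $\pi_i(\bP_j \wedge Y)$ in $\pi_i(\bP \wedge Y)$. The cofibre
of $\bP_{j-1} \to \bP_j$ is either zero or a suspension of $H\ZZ$. If
$\phi$ and $\phi'$ agree on homology, then they induce the same map on the
homotopy groups of the smash product of this cofibre with $Y$. The long
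exact sequence now gives~(2). A homology isomorphism between connective
spectra is an equivalence, which gives~(3).

Let $\bQ := \bigvee_{0 \le 2j \le k}\Sigma^{-2j}H\ZZ$. This has the same
homotopy groups as $\bP$. The group $[H\ZZ, \Sigma^j H\ZZ]$ is zero for
$j < 0$, is $\ZZ$ for $j = 0$, and is finite for $j > 0$. By induction over
Postnikov sections, it follows that for $Z,Z' \in \{\bP,\bQ\}$ the map
\[
[Z,Z'] \otimes \QQ \to
\operatorname{Hom}(\pi_*Z, \pi_*Z') \otimes \QQ
\]
is an isomorphism. Clearing denominators and torsion, we find
$f : \bP \to \bQ$, $g : \bQ \to \bP$ and an integer $N \ge 1$ with
$gf \simeq N \cdot \id_\bP$. These choices involve only $k$. Define $\ch$
to be the map
\[\textstyle
\pi_i(\bP \wedge Y) \to \pi_i(\bQ \wedge Y) = \bigoplus_j H_{i+2j}(B)
\]
induced by $f$. It is natural, and $g_* \circ \ch = N$ proves~(1).
\end{proof}

\subsection{Direct limits with bounded differences}\label{sec:limits}

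For an abelian group $G$ and a prime $q$, we write $G[q]$ for the kernel of
multiplication by $q$.

\begin{prop}\label{prp:limits}
Fix integers $N, r \ge 1$. Let $G_n$ be abelian groups, each with a
filtration $0 = F_0 \subset \dots \subset F_r = G_n$ and a subgroup
$L_n \supset NG_n$. Let $\psi_n, \psi_n' : G_n \to G_{n+1}$ be
homomorphisms which preserve the filtrations. Suppose that
\begin{enumerate}
\item $\psi_n - \psi_n'$ maps each $F_j$ into $F_{j-1}$; and
\item $\psi_n$ and $\psi'_n$ agree on $L_n$ and map it into $L_{n+1}$.
\end{enumerate}
Then there is an isomorphism from $G := \varinjlim(G_n,\psi_n)$ onto
$G' := \varinjlim(G_n,\psi'_n)$ which is the identity on their common
subgroup $L := \varinjlim L_n$.
\end{prop}

\begin{proof}
Direct limits are exact. So $L$ is a subgroup of both $G$ and $G'$, it
contains $NG$ and $NG'$, and for every integer $d \ge 1$,
\begin{equation}\label{eq:heights}
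L \cap dG = \varinjlim(L_n \cap dG_n) = L \cap dG'.
\end{equation}
For a prime $q$, consider the $\ZZ/q\ZZ$-vector space
\[
U_{d,q}(G) := (dG)[q]\big/\big((dG)[q] \cap (L + qdG)\big).
\]
Define $U_{d,q}(G')$ and $U_{d,q}(G_n)$ likewise, using $L_n$ in the latter
case. Then $U_{d,q}(G)$ and $U_{d,q}(G')$ are the direct limits of the
$U_{d,q}(G_n)$ under the maps induced by the $\psi_n$ and by the $\psi'_n$
respectively.

Filter $U_{d,q}(G_n)$ by the images of the groups $F_j \cap (dG_n)[q]$.
By~(1), $\psi_n$ and $\psi_n'$ induce the same maps on the successive
quotients. So the two limits have finite filtrations with the same
successive quotients, and therefore
\begin{equation}\label{eq:ulm}
\dim U_{d,q}(G) = \dim U_{d,q}(G').
\end{equation}

Call a divisor $d$ of $N$ \emph{good} if there is an isomorphism
$L + dG \to L + dG'$ which is the identity on $L$ and carries $dG$ onto
$dG'$. By~\eqref{eq:heights} we have $NG = NG'$ inside $L$, so $N$ is good.
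We must show that $1$ is good. It suffices to prove that if $q$ is prime
and $qd$ is good, then $d$ is good.

Put $H := L + qdG$ and $H' := L + qdG'$, and let $\Theta : H \to H'$
witness that $qd$ is good. Since $H \cap dG = (L \cap dG) + qdG$,
equation~\eqref{eq:heights} shows that $\Theta(H \cap dG) = H' \cap dG'$.
So $\Theta$ induces an isomorphism
\[
W := qdG/q(H \cap dG) \longrightarrow W' := qdG'/q(H' \cap dG').
\]
Multiplication by $q$ gives an exact sequence of $\ZZ/q\ZZ$-vector spaces
\begin{equation}\label{eq:ses}
0 \to U_{d,q}(G) \to dG/(H \cap dG) \to W \to 0.
\end{equation}
Indeed, if $x \in dG$ and $qx = qh$ with $h \in H \cap dG$, then
$x - h \in (dG)[q]$. There is a similar sequence for $G'$.

Choose elements $x_a \in dG$ such that the $qx_a$ represent a basis of $W$.
Since $\Theta(qdG) = qdG'$, we can choose $x_a' \in dG'$ with
$qx_a' = \Theta(qx_a)$. By~\eqref{eq:ulm}, we can also choose
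$z_b \in (dG)[q]$ and $z_b' \in (dG')[q]$, indexed by the same set, which
represent bases of $U_{d,q}(G)$ and $U_{d,q}(G')$.

By~\eqref{eq:ses}, the $x_a$ and $z_b$ together represent a basis of
$(H + dG)/H$. Hence $H + dG$ is obtained from $H$ by adjoining the
generators $x_a$ and $z_b$, subject only to $qz_b = 0$ and to the relations
specifying the elements $qx_a \in H$. The same is true of $H' + dG'$ with
the primed generators, and $\Theta$ matches the two sets of relations. So
$\Theta$ extends to an isomorphism $L + dG \to L + dG'$ taking $x_a$ to
$x_a'$ and $z_b$ to $z_b'$. The group $dG$ is generated by $H \cap dG$, the
$x_a$ and the $z_b$, and similarly for $dG'$. So the extension carries $dG$
onto $dG'$, and $d$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i \in \{0,1\}$ and put
$G_n := K_i(C^*(\Lambda_n)) = K_i(B_{\Lambda_n} \times \ZZ^k)$. Give $G_n$
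the filtration of Proposition~\ref{prp:chern}. Let $\phi_n$ and $\phi_n'$
be the homomorphisms of Proposition~\ref{prp:limit} for $\LL$ and $\LL'$,
and let $\psi_n, \psi'_n : G_n \to G_{n+1}$ be the maps they induce.

Identify the sets of vertical edges with subsets of $\NN$. By
Lemma~\ref{lem:based}, $\hat\phi_n$ and $\hat\phi_n'$ are then morphisms of
based systems from $B_{\Lambda_n}$ to $B_{\Lambda_{n+1}} \otimes \Kk$. The
corner embedding $B_{\Lambda_{n+1}} \to B_{\Lambda_{n+1}} \otimes \Kk$ is a
morphism which induces an isomorphism on $H_*$. So the identification of
the $K$-groups of the two crossed products respects $\ch$ and, by
Proposition~\ref{prp:chern}(3), the filtrations.

It follows that $\psi_n$ and $\psi_n'$ preserve the filtrations. Since
$(T_n)_* = (T_n')_*$, Proposition~\ref{prp:chern}(2) shows that
$\psi_n - \psi'_n$ maps each $F_j$ into $F_{j-1}$. Naturality gives
$\ch \circ (\psi_n - \psi'_n) = 0$, so $N(\psi_n - \psi_n') = 0$ by
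Proposition~\ref{prp:chern}(1).

If $i = 1$, put $C_n := 0$. If $i = 0$, let $C_n \subset G_n$ be the
subgroup generated by the classes of the vertex projections. This is the
image of the natural map $K_0(B_{\Lambda_n}) \to G_n$, which factors through
the group of coinvariants $H_0(\Lambda_n)$. So $\psi_n$ and $\psi_n'$ agree
on $C_n$ and map it into $C_{n+1}$.

Proposition~\ref{prp:limits} now applies with $L_n := NG_n + C_n$.
Together with Proposition~\ref{prp:limit}, it gives an isomorphism
$K_i(C^*(\LL)) \cong K_i(C^*(\LL'))$ preserving the vertex classes.

Finally, Lemma~\ref{lem:based}(1) and Takai duality show that both algebras
are stably isomorphic to crossed products of AF algebras by $\ZZ^{k+1}$. So
they are nuclear and satisfy the UCT, and an isomorphism of their
$K$-groups lifts to a $KK$-equivalence \cite[Section~23]{Bl}.
\end{proof}

\begin{rmk}
The isomorphism in Theorem~\ref{thm:main} involves choices, but it is the
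identity on the common subgroup $\varinjlim NG_n$. The theorem keeps the
factorisation rules within each level fixed, so it does not assert that the
skeleton alone determines the $K$-theory of a tower.

Nor can $KK$-equivalence be replaced by Morita equivalence in general. Let
each level be the $1$-graph with one vertex and one edge, and let
$m_n = n+1$. Trivial cocycles give an algebra Morita equivalent to the
tensor product of $C(\TT)$ with a UHF algebra. Cocycles given by cycles of
length $n+1$ give a simple algebra \cite[Section~5]{PRRS}.
\end{rmk}

\section{Examples}\label{sec:examples}

For a sequence $(m_n)$ of positive integers, we write
$\ZZ[\frac{1}{\mm}]$ for $\varinjlim(\ZZ, \times m_n)$ and $M_\mm$ for
$\bigotimes_n M_{m_n}$. For a tower $\LL$, we write $P_1$ for the
multiplier $\sum_{v \in V_1} s_v$ of $C^*(\LL)$.

\subsection{Towers of coverings}

\begin{cor}\label{cor:coverings}
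Let $(\Lambda_n, \Lambda_{n+1}, p_n, m_n, \cc_n)_{n=1}^\infty$ be a
sequence of row-finite covering systems of locally convex $k$-graphs. Then
\[
K_*(C^*(\LL(p,\cc))) \cong \ZZ\big[\tfrac{1}{\mm}\big] \otimes
\varinjlim\big(K_*(C^*(\Lambda_n)), (\iota_{p_n})_*\big).
\]
Up to isomorphism, these groups depend on the coverings $p_n$ only through
their values on vertices. Likewise, for a sequence of matrices of covering
systems, each partial connecting map
$(\iota_{p^n_{i,j},\cc^n_{i,j}})_*$ in \cite[Proposition~3.10]{KPS} may be
replaced by $m^n_{i,j}(\iota_{p^n_{i,j}})_*$.
\end{cor}

\begin{proof}
Replacing each cocycle by the trivial one changes neither the levels nor
the incidence matrices. The same is true of replacing a covering by another
with the same values on vertices. So by Theorem~\ref{thm:main}, neither
operation changes the $K$-theory. For a trivial cocycle,
\eqref{eq:iota} shows that $(\iota_{p_n,\cc_n})_* = m_n(\iota_{p_n})_*$.
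The formula follows because tensor products commute with direct limits.
\end{proof}

\subsection{Coverings of $2$-graphs}

For a $2$-graph $\Lambda$ with no sources, $H_*(\Lambda)$ is the homology
of the complex
\[
0 \leftarrow \ZZ\Lambda^0
\xleftarrow{\ (1 - M_1^t,\ 1 - M_2^t)\ }
\ZZ\Lambda^0 \oplus \ZZ\Lambda^0
\xleftarrow{\ \left(\begin{smallmatrix} M_2^t - 1 \\ 1 - M_1^t
\end{smallmatrix}\right)\ }
\ZZ\Lambda^0 \leftarrow 0.
\]
A finite covering $p$ induces the chain map given by
$p^*\delta_v = \sum_{p(w) = v}\delta_w$. The next result computes the
$K$-theory of a tower of coverings of $2$-graphs from these matrices, with
no extension problem left over.

\begin{cor}\label{cor:rank2}
In Corollary~\ref{cor:coverings}, suppose that the $\Lambda_n$ are
$2$-graphs with no sources, and put
$\mathcal{H}_j := \varinjlim(H_j(\Lambda_n), p_n^*)$. Then $\mathcal{H}_2$
is free abelian, and
\begin{align*}
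K_0(C^*(\LL(p,\cc))) &\cong \ZZ\big[\tfrac{1}{\mm}\big] \otimes
(\mathcal{H}_0 \oplus \mathcal{H}_2), \\
K_1(C^*(\LL(p,\cc))) &\cong \ZZ\big[\tfrac{1}{\mm}\big] \otimes
\mathcal{H}_1.
\end{align*}
\end{cor}

\begin{proof}
By Corollary~\ref{cor:coverings} we may assume that every $m_n$ is $1$. The
spectral sequence of \cite[Theorem~5.5]{KPS} gives isomorphisms
$K_1(C^*(\Lambda_n)) \cong H_1(\Lambda_n)$ and exact sequences
\[
0 \to H_0(\Lambda_n) \to K_0(C^*(\Lambda_n)) \to H_2(\Lambda_n) \to 0,
\]
compatibly with $(\iota_{p_n})_*$ and $p_n^*$. So the $K_1$-group of the
tower is $\mathcal{H}_1$, and its $K_0$-group is an extension of
$\mathcal{H}_2$ by $\mathcal{H}_0$.

Choose one vertex in each fibre of $p_n$. The point masses at the remaining
vertices span a complement for $p_n^*(\ZZ\Lambda_n^0)$ in
$\ZZ\Lambda_{n+1}^0$. Hence $\varinjlim(\ZZ\Lambda_n^0, p_n^*)$ is free
abelian. So is its subgroup $\mathcal{H}_2$, and the extension splits.
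\end{proof}

\subsection{Kirchberg algebras}

\begin{cor}
In the situation of Theorem~\ref{thm:main}, suppose that $C^*(\LL)$ and
$C^*(\LL')$ are simple and purely infinite. This is automatic if every
$C^*(\Lambda_n)$ is simple and purely infinite. Then
\[
C^*(\LL) \cong C^*(\LL') \qquad\text{and}\qquad
P_1C^*(\LL)P_1 \cong P_1C^*(\LL')P_1.
\]
In particular, if every $C^*(\Lambda_n)$ in Corollary~\ref{cor:coverings}
is simple and purely infinite, then for all choices of cocycles
\[
P_1C^*(\LL(p,\cc))P_1 \cong M_\mm \otimes
\varinjlim\big(C^*(\Lambda_n), \iota_{p_n}\big).
\]
\end{cor}

\begin{proof}
The class of simple purely infinite algebras is closed under Morita
equivalence and direct limits. So the second sentence follows from the
proof of Proposition~\ref{prp:limit}.

All four algebras are Kirchberg algebras satisfying the UCT, and those
without a unit are stable. The corners are unital exactly when $V_1$ is
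finite, and then the isomorphism of Theorem~\ref{thm:main} preserves
$[P_1]$. The Kirchberg--Phillips theorem \cite{Ph} gives the two
isomorphisms. For the last assertion, take the cocycles of $\LL'$ to be
trivial and apply \cite[Theorem~3.8]{KPS} and~\eqref{eq:iota}.
\end{proof}

\subsection{A cocycle which changes the connecting map}

We finish by showing that Theorem~\ref{thm:main} cannot be proved by
identifying the two direct systems one level at a time.

Let $E$ be the directed graph with vertices $v_1, v_2, w$, a loop $a_i$ at
each $v_i$, and two edges $f_{i1}, f_{i2}$ from $w$ to each $v_i$. Let
$\alpha$ be the automorphism of $E$ which interchanges $f_{11}$ and
$f_{12}$ and fixes everything else. Colour $E$ blue, and add a red loop
$b_x$ at each vertex $x$. The rules $b_{r(f)}f = \alpha(f)b_{s(f)}$, for
$f \in E^1$, define a row-finite, locally convex $2$-graph $\Lambda$.

Set $\epsilon(f_{12}) = \epsilon(b_{v_1}) = -1$, and set $\epsilon = 1$ on
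all other edges. This respects the factorisation rules, so it defines a
cocycle $\epsilon : \Lambda \to \{\pm1\} \cong S_2$.

\begin{prop}\label{prp:example}
For the covering system $(\Lambda,\Lambda,\id,2,\epsilon)$, the range of
$(\iota_{\id,\epsilon})_*$ on $K_0(C^*(\Lambda))$ is not contained in
$2K_0(C^*(\Lambda))$. For the trivial cocycle, the corresponding map is
multiplication by $2$.
\end{prop}

\begin{proof}
The second assertion is immediate from~\eqref{eq:iota}. Let $\beta$ be the
automorphism of $C^*(\Lambda)$ with
$\beta(s_\lambda) = \epsilon(\lambda)s_\lambda$. The permutation
representation of $S_2$ is the sum of its two characters, so
$(\iota_{\id,\epsilon})_* = 1 + \beta_*$.

Put $D := C^*(E)$. The universal properties identify $C^*(\Lambda)$ with
$D \times_\alpha \ZZ$, the implementing unitary being $b := \sum_x s_{b_x}$.
Let $u_t := \exp(i\pi t s_{v_1})$. Then $\beta(D) = D$ and
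$\beta(b) = u_1b$, so $\beta\alpha = \Ad u_1 \circ \alpha\beta$ on $D$.
Realise the mapping torus of $\alpha$ as
\[
I := \{h \in C([0,1],D) : h(1) = \alpha(h(0))\},
\]
and define an automorphism of $I$ by
$\tilde\beta(h)(t) := u_t^*\beta(h(t))u_t$.

We claim that the isomorphism $K_0(C^*(\Lambda)) \cong K_1(I)$ of~(F3)
carries $\beta_*$ to $\tilde\beta_*$. Give $M_2(D)$ the automorphism
$\Ad\diag(1,u_1) \circ (\id \otimes \alpha)$. The embeddings
$j_1(a) := \diag(a,0)$ and $j_2(a) := \diag(0,\beta(a))$ of $D$ are then
equivariant. Identify the crossed product of $M_2(D)$ with
$M_2(C^*(\Lambda))$ by sending the implementing unitary to $\diag(b,u_1b)$.
Then $j_1$ and $j_2$ induce $\diag(\,\cdot\,,0)$ and
$\diag(0,\beta(\,\cdot\,))$. Conjugation by $\diag(1,u_t^*)$ identifies the
mapping torus of $M_2(D)$ with $M_2(I)$, and there they induce
$\diag(\,\cdot\,,0)$ and $\diag(0,\tilde\beta(\,\cdot\,))$. So both
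$\beta_*$ and $\tilde\beta_*$ are $(j_1)_*^{-1}(j_2)_*$, and the claim
follows from naturality.

By \cite{RSz}, $K_1(D)$ is free, and
$K_0(D) \cong \ZZ^2 \oplus \ZZ/2\ZZ$ with $[s_w]$ generating the torsion.
As $\alpha$ fixes the vertices, it acts trivially on $K_0(D)$. So
evaluation at $0$ gives an exact sequence
$0 \to K_0(D) \to K_1(I) \to K_1(D)$, in which $K_0(D)$ is a direct summand
of $K_1(I)$. In particular, $[s_w] \notin 2K_1(I)$.

For $g \in U(2)$, the element
\[\textstyle
U_g := s_{a_1} + s_{a_2}^* + s_w +
\sum_{i,j} g_{ij}\, s_{f_{1i}}s_{f_{2j}}^*
\]
is a unitary in $D$. With
$\sigma = \left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$Z = \diag(1,-1)$, we have
\[
\alpha(U_g) = U_{\sigma g}, \qquad \beta(U_g) = U_{Zg}, \qquad
u_t^*U_gu_t = U_{e^{-i\pi t}g}.
\]
Choose a path $g(t)$ from $1$ to $\sigma$ in $U(2)$. Then
$h(t) := U_{g(t)}$ is a unitary in $I$.

The elements $s_{f_{2i}}s_{f_{2j}}^*$ are matrix units for a copy of $M_2$
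which is fixed by $\alpha$. The unitary $h^*\tilde\beta(h)$ is the identity
on the complement of the unit of this copy, and within it is the loop
$t \mapsto e^{-i\pi t}g(t)^{-1}Zg(t)$. The determinant of this loop is
$-e^{-2\pi it}$, which has winding number $-1$. The minimal projections of
the copy of $M_2$ are equivalent to $s_w$, so
$\tilde\beta_*[h] - [h] = [s_w]$. Therefore
$(1 + \tilde\beta_*)[h] = 2[h] + [s_w] \notin 2K_1(I)$.
\end{proof}

\begin{rmk}
Attaching an infinite blue tail at $w$, with a red loop at each new vertex,
gives an example with no sources whose algebra contains $C^*(\Lambda)$ as a
full corner. Taking the product with the one-vertex graph $\NN^{k-2}$ gives
examples in every rank $k \ge 2$.

In Proposition~\ref{prp:example}, the map induced on homology is
multiplication by $2$. So no choice of splittings
$K_0 \cong H_0 \oplus H_2$ makes $(\iota_{\id,\epsilon})_*$ equal to it.
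The last assertion of \cite[Corollary~5.6]{KPS} should therefore be read as
a statement about the subgroup $H_0$ and the quotient $H_2$ separately.
Corollary~\ref{cor:rank2} shows that the groups predicted by the diagonal
maps are nevertheless the $K$-groups of the tower.
\end{rmk}

\end{document}
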